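# A Short Proof that Linear Depth Characterises the High Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moser and Stephan proved that a Turing degree is high iff it contains a Bennett deep set of magnitude $\varepsilon n$, and that the magnitude can then be raised to $(1-\varepsilon)n$. We give a short proof, which is the same for plain and prefix-free complexity. It replaces symmetry of information by counting and a halving procedure. It also gives magnitude $n-O(\log n)$ in every high degree; for plain complexity, a logarithmic loss is unavoidable.

**Keywords:** logical depth, time-bounded Kolmogorov complexity, high degrees.

## 1 Introduction

Bennett [3] calls a sequence deep when its prefixes have short descriptions that cannot be unpacked in any recursive amount of time. The magnitude of depth is the number of bits lost by insisting on a recursive time bound. Recursive sequences and Martin-Löf random sequences lose too few bits to be deep, while the halting problem is deep.

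Juedes, Lathrop and Lutz [7] found deep sets in all high degrees. Moser and Stephan [10, Theorem 4.1 and its corollary] showed that, for linear magnitude, the high degrees are the only ones that contain deep sets. The restriction on the magnitude matters: Downey, McInerney and Ng [6] built a superlow r.e. set that is deep in Bennett's original sense.

The hard half of the characterisation is the construction of a very deep set in a given high degree. The proof in [10] is the only one we know. It concatenates blocks of doubling length, each incompressible given its predecessors. The complexities of the blocks are then added up by time-bounded symmetry of information. This involves a case distinction on where a prefix ends, a chain of derived time bounds, and an iteration whose length depends on $\varepsilon$.

We remove these steps by looking ahead. Stage $k$ of our construction fixes just one bit, but it rules out quickly compressible prefixes of all lengths up to $2^k$. The length $n$ is thus dealt with when only about $\log n$ bits have been fixed, and at that point counting suffices. We obtain the following.

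- The characterisation is proved in full, for $C$ and $K$ at once. Apart from elementary facts, the proof uses only Martin's domination theorem.
- Every high degree contains a set whose prefixes have complexity $O(\log n)$ and time-bounded complexity at least $n-O(\log n)$.
- The lemma used for the easy half also gives the two "high or DNR" theorems of [10].

Several ingredients come from earlier work. The easy half, and the arguments of Section 4, are those of Moser and Stephan put in direct form. Recording which machines halt within a dominating time bound is also their device. The halving procedure goes back to Turing's construction of normal numbers (see Becher, Figueira and Picchi [2]), and it is the standard way to compute a sequence passing a Schnorr test.

Compressible sequences that resist time-bounded compression go back to Barzdins [1], whose linear lower bound has a slope depending on the time bound. Daylight, Koolen and Vitányi [4] used a shorter look-ahead to reach $n/4-\log n$ against one fixed time bound. Related constructions with martingales give a recursively random ultracompressible set (Lathrop and Lutz [8]) and a recursively random set in every high degree (Nies, Stephan and Terwijn [11]). None of these results is used below.

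## 2 Preliminaries

For background see [5]. Sets are identified with infinite binary sequences, whose positions are numbered from $0$, and $B\upharpoonright n$ consists of the first $n$ bits of $B$. Logarithms are binary, and $\Phi_0,\Phi_1,\dots$ is a standard list of the partial recursive functions. We write $\mu$ for the uniform measure on $\{0,1\}^\omega$. A clopen class is presented by a finite list of strings, so Boolean operations and measures of such classes can be computed exactly.

An *order* is a non-decreasing unbounded function from $\mathbb N$ to $\mathbb N$. A *time bound* is a time-constructible recursive order. Every recursive function is bounded above by a time bound.

Throughout, $Q$ stands for either plain complexity $C$ or prefix-free complexity $K$. Let $Q_s(\sigma)$ be the least length of a program on which the corresponding universal machine outputs $\sigma$ within $s$ steps, or $\infty$ if there is none. Let $Q^t(\sigma)=Q_{t(|\sigma|)}(\sigma)$. We use three elementary facts.

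- **(Q1)** $Q_s(\sigma)$ is non-increasing in $s$ with limit $Q(\sigma)$, and the relation $Q_s(\sigma)<m$ is decidable.
- **(Q2)** For each integer $m$, fewer than $2^m$ strings $\sigma$ have $Q(\sigma)<m$.
- **(Q3)** If a fixed algorithm computes $\sigma$ from a binary string $w$, then $C(\sigma)\le |w|+O(1)$ and $K(\sigma)\le 2|w|+O(1)$.

**Definition 2.1** ([3, 10]). A set $B$ is *$r$-deep$_Q$* if, for every time bound $t$ and almost all $n$,
$$Q^t(B\upharpoonright n)-Q(B\upharpoonright n)\ge r(n).$$
It is *$O(1)$-deep$_Q$* if it is $c$-deep$_Q$ for every constant $c$.

A function is *dominating* if, for each recursive $f$, it is at least $f$ on almost all inputs. A set $A$ is *high* if $\emptyset''\le_T A'$.

**Theorem 2.2** (Martin [9]). *A set is high iff it computes a dominating function.*

## 3 Linear depth characterises the high degrees

The equivalence in the next theorem is the result of Moser and Stephan. The final sentence sharpens it.

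**Theorem 3.1.** *Let $Q$ be $C$ or $K$, and let $A$ be a set. The following are equivalent.*

1. *Some $B\equiv_T A$ is $\varepsilon n$-deep$_Q$ for some $\varepsilon>0$.*
2. *Some $B\equiv_T A$ is $(1-\varepsilon)n$-deep$_Q$ for every $\varepsilon>0$.*
3. *$A$ is high.*

*Moreover, if $A$ is high, there is $B\equiv_T A$ such that for every time bound $t$ and almost all $n$,*
$$Q^t(B\upharpoonright n)\ge n-4\lceil\log n\rceil \qquad\text{and}\qquad Q(B\upharpoonright n)=O(\log n). \tag{$*$}$$

Clearly $(*)$ implies (2), and (2) implies (1). It remains to prove that (1) implies (3), and to obtain $(*)$ from (3).

### 3.1 Linear depth implies highness

If some event keeps happening, but always late, then the time spent waiting for it is dominating.

**Lemma 3.2.** *Let $W_0\subseteq W_1\subseteq\cdots$ be uniformly recursive sets of strings. Suppose that infinitely many prefixes of $B$ lie in $\bigcup_s W_s$, but that for each time bound $t$ only finitely many $n$ satisfy $B\upharpoonright n\in W_{t(n)}$. Then $B$ is high.*

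**Proof.** Let $g(m)$ be the least $s$ such that $B\upharpoonright n\in W_s$ for some $n$ with $m\le n\le s$. Then $g$ is total and $g\le_T B$. Fix a time bound $t$. For large $m$, the witness $n$ has $B\upharpoonright n\notin W_{t(n)}$, so $g(m)>t(n)\ge t(m)$. Hence $g$ is dominating. ∎

**Proof of (1) ⇒ (3).** Let $B\equiv_T A$ be $\varepsilon n$-deep$_Q$. Put $\alpha=\liminf_n Q(B\upharpoonright n)/n$, which is finite, and choose a rational $q$ with $\alpha<q<\alpha+\varepsilon$. Since $q>\alpha$, we have $Q(B\upharpoonright n)<qn$ for infinitely many $n$. Since $q<\alpha+\varepsilon$, every time bound $t$ satisfies
$$Q^t(B\upharpoonright n)\ge Q(B\upharpoonright n)+\varepsilon n>qn$$
for almost all $n$. Apply Lemma 3.2 with $W_s=\{\sigma: Q_s(\sigma)<q|\sigma|\}$. ∎

### 3.2 Highness yields almost maximal depth

We first round a dominating function to one that is cheap to describe.

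**Lemma 3.3.** *Every high set $A$ computes a dominating function $T$ such that a fixed algorithm finds $T(1),\dots,T(n)$ from $n$ and $O(\log n)$ further bits.*

**Proof.** Take a dominating $g\le_T A$ and put
$$E_j=\{e\le j:\ \Phi_e(j)\text{ halts within }g(j)\text{ steps}\},\qquad s_j=\max\{\Phi_e(j):e\in E_j\},$$
where $\max\emptyset=0$. If $\Phi_e$ is total, its running time is recursive, so $e\in E_j$ for almost all $j$. Hence $j\mapsto s_j$ is dominating.

For $k\ge1$ let $j(k)=\lfloor\sqrt{\log k}\rfloor$ and $T(k)=s_{j(k)}$. Then $T\le_T A$. For each recursive $f$, the recursive function $j\mapsto\max\{f(k):j(k)=j\}$ is at most $s_j$ for almost all $j$. So $T$ is dominating.

Finally, $s_j$ can be found from $j$ and $E_j$, without $g$, by running the listed machines until they halt. The sets $E_0,\dots,E_{j(n)}$ can be written down in at most $(j(n)+1)^2=O(\log n)$ bits. ∎

Next we avoid a sequence of small classes, fixing one bit for each class.

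**Lemma 3.4.** *Let $F_1,F_2,\dots$ be clopen classes with $\mu(F_k)\le4^{-k}$. There is a sequence $X\notin\bigcup_kF_k$ such that a fixed algorithm finds $X\upharpoonright n$ from $F_1,\dots,F_n$.*

**Proof.** We define clopen classes $P_k$ with $\mu(P_k)\ge4^{-k}$, starting from $P_0=\{0,1\}^\omega$. At stage $k\ge1$, split $P_{k-1}$ in two according to the $k$-th bit. Keep the part of larger measure, preferring the bit $0$ in a tie, and delete $F_k$ from it. The remainder $P_k$ satisfies
$$\mu(P_k)\ge\tfrac12\cdot4^{-(k-1)}-4^{-k}=4^{-k}.$$
The classes $P_k$ are nonempty, closed and nested, so they have a common member $X$. It lies in no $F_k$, and its first $n$ bits are those kept at stages $1,\dots,n$. ∎

**Proof of (3) ⇒ $(*)$.** Let $A$ be high and take $T$ from Lemma 3.3. We reserve the positions $1,2,4,8,\dots$ for coding $A$. Say that a sequence $Y$ *matches* a string $\sigma$ if they agree at all unreserved positions below $|\sigma|$. For $k\ge1$ let
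$$F_k=\{Y:\ Y\text{ matches some }\sigma\text{ with }1\le|\sigma|\le2^k\text{ and }Q_{T(k)}(\sigma)<|\sigma|-4k\}.$$
By (Q1), this clopen class can be computed from $k$ and $T(k)$.

For each length $n\le2^k$, fewer than $2^{n-4k}$ strings $\sigma$ qualify, by (Q2). At most $k$ positions below $n$ are reserved, so each such $\sigma$ is matched by a class of measure at most $2^{k-n}$. Therefore
$$\mu(F_k)\le\sum_{n=1}^{2^k}2^{n-4k}\,2^{k-n}=4^{-k}.$$

Take $X$ from Lemma 3.4. Define $B(2^i)=A(i)$ for all $i$, and $B(x)=X(x)$ at every unreserved position $x$. Since $X\le_T T\le_T A$, we have $B\equiv_T A$.

For the lower bound, let $t$ be a time bound, $n\ge2$ and $k=\lceil\log n\rceil$. The sequence $X$ matches $B\upharpoonright n$ and is not in $F_k$, so $Q_{T(k)}(B\upharpoonright n)\ge n-4k$. As $T$ is dominating, $T(k)\ge t(2^k)\ge t(n)$ for almost all $n$. For these $n$,
$$Q^t(B\upharpoonright n)\ge Q_{T(k)}(B\upharpoonright n)\ge n-4\lceil\log n\rceil.$$

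For the upper bound, $B\upharpoonright n$ is computed from $n$, the values $T(1),\dots,T(n)$, and the bits $A(i)$ with $2^i<n$. By Lemma 3.3 these data take $O(\log n)$ bits in total. So $Q(B\upharpoonright n)=O(\log n)$ by (Q3). This completes the proof of Theorem 3.1. ∎

### 3.3 The logarithmic loss is necessary for $C$

For plain complexity, only the constant in the magnitude $n-O(\log n)$ can be improved.

**Proposition 3.5.** *If $\delta<1$, no set is $(n-\delta\log n)$-deep$_C$.*

**Proof.** Let $B$ be any set. By (Q2), for each $m$ one of the $2^m$ prefixes $B\upharpoonright n$ with $2^m\le n<2^{m+1}$ has $C(B\upharpoonright n)\ge m>\log n-1$. Printing a string literally gives a time bound $t$ with $C^t(B\upharpoonright n)\le n+O(1)$ for all $n$. So $C^t(B\upharpoonright n)-C(B\upharpoonright n)\le n-\log n+O(1)$ infinitely often. ∎

## 4 Smaller magnitudes give highness or DNR

This section is not needed for Theorem 3.1. It shows that two further results of [10] are also instances of Lemma 3.2. A total function $f$ is *DNR* if there is no $m$ for which $\Phi_m(m)$ is defined and equal to $f(m)$.

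**Theorem 4.1** (Moser and Stephan [10, Theorems 3.3 and 4.2]). *Suppose that $B$ is $h$-deep$_K$ for a recursive order $h$, or that $B$ is $O(1)$-deep$_C$. Then $B$ is high or computes a DNR function.*

**Proof.** Assume that $B$ computes no DNR function, and identify strings with numbers. For each recursive $\ell$, infinitely many $m$ satisfy $\Phi_m(m)=B\upharpoonright\ell(m)$, since otherwise a finite variant of $m\mapsto B\upharpoonright\ell(m)$ would be DNR. Call these $m$ *good* for $\ell$.

First let $B$ be $h$-deep$_K$, and let $\ell(m)$ be the least $n$ with $h(n)\ge m$. For large good $m$,
$$K(B\upharpoonright\ell(m))\le2\log m+O(1)<h(\ell(m)).$$
As $\ell(m)\to\infty$, we get $K(B\upharpoonright n)<h(n)$ infinitely often. By depth, each time bound $t$ has $K^t(B\upharpoonright n)\ge h(n)$ for almost all $n$. So Lemma 3.2 applies with $W_s=\{\sigma:K_s(\sigma)<h(|\sigma|)\}$.

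Now let $B$ be $O(1)$-deep$_C$. Put $\ell(m)=2^{m+1}$ and $I_m=\{n:2^m\le n<2^{m+1}\}$. If $m$ is good and $n\in I_m$, then from the last $m$ binary digits of $n$ one computes $m$, $n$ and $B\upharpoonright n$. Hence $C(B\upharpoonright n)\le m+c$ for a constant $c$. Let
$$W_s=\bigcup_m\,\{\sigma:\ |\sigma|=2^{m+1}\text{ and }C_s(\sigma\upharpoonright n)\le m+c\text{ for all }n\in I_m\}.$$
Each good $m$ puts a prefix of $B$ into $\bigcup_sW_s$.

Given a time bound $t$, choose a time bound $t'$ with $t'(n)\ge t(2n)$ for all $n$. Suppose that $B\upharpoonright2^{m+1}\in W_{t(2^{m+1})}$. By (Q2), some $n\in I_m$ has $C(B\upharpoonright n)\ge m$, and for this $n$ we get $C^{t'}(B\upharpoonright n)-C(B\upharpoonright n)\le c$. By depth, this happens for only finitely many $m$. So Lemma 3.2 applies again. ∎

## 5 Conclusion

A high degree supplies a single clock that eventually exceeds every time bound and can be described in logarithmically many bits. Halving against that clock produces a set that is almost incompressible in recursive time, yet is determined by the clock and a few coding bits. It follows that the magnitudes $\varepsilon n$ and $n-O(\log n)$ single out the same Turing degrees.

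We have not optimised the constant in front of $\log n$. We ask for its best value in the case of $C$, and whether a loss of $o(\log n)$ is possible in the case of $K$.
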